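\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{prop}{\sc Proposition}[section]
\newtheorem{eje}{\sc Example}[section]
\newtheorem{remark}{\sc Remark}[section]
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{The multiple Markov theorem by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26C10, 33C47, 42C05}

\begin{abstract}
Answering a question of Ismail, Castillo and Gordillo-N\'u\~nez carried Markov's
theorem on the monotonicity of zeros over to multiple orthogonal polynomials on
Angelesco sets. We give a short proof of their theorem under the same
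hypotheses, finite supports and unbounded intervals included. The vector of
zeros is the only fixed point of a map built from ordinary orthogonal
polynomials. By Markov's theorem for one measure, this map preserves order and
is non-decreasing in the parameter. Its iterates therefore climb from the zeros
at one value of the parameter to the zeros at any larger value. The proof needs
no Perron--Frobenius theory, no interlacing and no approximation of the measures.
\end{abstract}
\maketitle

\section{Introduction}

In 1886, A.~Markov showed how to tell from a weight function $\omega(x;t)$ alone
which way the zeros of its orthogonal polynomials travel when the parameter $t$
is varied (see \cite{M86}, \cite[Theorem 6.12.1]{S75} and
\cite[Theorem 7.1.1]{I05}). Regularity assumptions aside, his rule is this:
\begin{quote}
\emph{If $\partial_t\log\omega(x;t)$ is non-decreasing in $x$ on the interval of
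orthogonality, then no zero moves to the left as $t$ grows.}
\end{quote}
Ismail asked for a counterpart for multiple orthogonal polynomials (see
\cite[Problem 24.1.5]{I05}). For the diagonal Jacobi--Angelesco polynomials,
monotonicity results were drawn from the explicit structure of the family by dos
Santos \cite{D17} and by Mart\'{\i}nez-Finkelshtein and Morales \cite{MM24}. The
answer for arbitrary Angelesco sets is due to Castillo and Gordillo-N\'u\~nez
\cite[Theorem 3.2]{CG}: if each weight obeys Markov's rule on its own interval,
then all the zeros are non-decreasing in $t$.

Their proof, the only one of which we are aware, derives a linear system
$(\mathbf{I}-\mathbf{B})\bx'=\mathbf{b}$ for the velocities of the zeros, with
$\mathbf{B}\ge0$ and $\mathbf{b}\ge0$. The hard step is to show that
$\mathbf{B}$ has spectral radius less than one \cite[Theorem 3.1]{CG}. For this
they attach an interlacing polynomial to a Perron vector, select a suitable
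interval by counting zeros, and construct a test polynomial on it. The smallest
supports then call for a separate invertibility argument and a perturbation of
the measures.

This note shows that the hard step can be omitted. Once the zeros outside the
$k$th interval are frozen, those inside it are the zeros of an ordinary
orthogonal polynomial. Markov's rule, applied to this polynomial, says that they
move to the right when $t$ grows, and also when any frozen zero is pushed to the
right. So we increase $t$ and recompute every group of zeros from the others,
again and again. No round moves a point to the left, and the limit can only be
the new set of zeros.

The ingredients are known. The reduction to ordinary orthogonality is classical
(see \cite[Section 2.3]{V06}). Multiple orthogonal polynomials have been treated
as fixed points in order to find their strong asymptotics through the
Schauder--Tychonoff theorem, a method that goes back to Aptekarev \cite{A99}
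(see also \cite{GL22} and, for Angelesco sets, \cite{ADY24}). Comparing fixed
points of order-preserving maps is a standard device, associated with Tarski's
theorem \cite{T55} and much used in economics \cite{MR90}. The two signs in
Lemma~\ref{monotone} below are those found, in differential form, in
\cite[Lemmas 3.1 and 3.3]{CG}. Our contribution is the observation that these
signs and the uniqueness of the multiple orthogonal polynomial already imply the
theorem. The whole mechanism is visible in degree two.

\begin{eje}
Take the weight $1$ on $(-1,0)$ and the weight $x^t$ on $(0,1)$, with one
orthogonality condition for each. The polynomial $(x-y_1)(x-y_2)$, where
$-1<y_1<0<y_2<1$, meets both conditions exactly when $y_1$ is the centre of mass
of $(y_2-x)\,\dd x$ on $(-1,0)$ and $y_2$ is that of $(x-y_1)x^t\,\dd x$ on
$(0,1)$. For $t=0$ the zeros are $\pm1/\sqrt3$. For $t=1$ the two centres of
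mass are given by the order-preserving map
$$
(y_1,y_2)\longmapsto\left(-\frac{2+3y_2}{3+6y_2},\ \frac{3-4y_1}{4-6y_1}\right).
$$
Iterating it from the zeros for $t=0$ gives, to four decimals,
$$
(-0.5774,\,0.5774),\quad(-0.5774,\,0.7113),\quad(-0.5688,\,0.7113),\quad\dots
$$
This sequence rises to the zeros of $x^2-x/7-17/42$, the polynomial for $t=1$.
\end{eje}

Section~\ref{prelim} recalls two classical facts, with their proofs, and
Section~\ref{main} proves the theorem. Section~\ref{ext}, on which the proof
does not depend, deals with strict monotonicity.

\section{Preliminary results}\label{prelim}

Let $\mathbb{P}_r$ denote the real polynomials of degree at most $r$. Fix
positive integers $n_1,\dots,n_m$ with sum $n$, and pairwise disjoint open
intervals $\Delta_1,\dots,\Delta_m$, bounded or not, numbered from left to
right. We call $\{\nu_1,\dots,\nu_m\}$ an \emph{Angelesco set} if each $\nu_k$
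is a positive Borel measure concentrated on $\Delta_k$, with at least $n_k$
points in its support and with finite moments up to order $n+n_k-1$.

\begin{prop}\label{normal}
For an Angelesco set there is exactly one monic polynomial $P_n$ of degree $n$,
the type II multiple orthogonal polynomial, such that
\begin{align}\label{ortho}
\int qP_n\,\dd\nu_k=0,\quad q\in\mathbb{P}_{n_k-1},\quad k=1,\dots,m.
\end{align}
It has $n_k$ simple zeros in each $\Delta_k$.
\end{prop}

\begin{proof}
Let a nonzero $S\in\mathbb{P}_n$ satisfy \eqref{ortho} in place of $P_n$, and
suppose that it has fewer than $n_k$ distinct zeros in some $\Delta_k$. Let
$q\in\mathbb{P}_{n_k-1}$ be the product of the factors $x-\xi$ over the points
$\xi\in\Delta_k$ where $S$ changes sign. On $\Delta_k$ the product $qS$ keeps
one sign and vanishes at fewer than $n_k$ points, too few to carry $\nu_k$. Then
$\int qS\,\dd\nu_k\ne0$, a contradiction. So $S$ has at least $n_k$ distinct
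zeros in every $\Delta_k$, and its degree is $n$. Hence the square linear system
that \eqref{ortho} imposes on the lower coefficients of $P_n$ is nonsingular,
and both assertions follow.
\end{proof}

For $m=1$, this is the usual statement about ordinary orthogonal polynomials.

Now let $\lambda(\cdot;t)$ be positive Borel measures concentrated on an open
interval $\Delta$, with $t$ ranging over an open interval. We say that they
satisfy \emph{Markov's condition to order $d$, with function $\phi$}, if their
moments up to order $d$ are finite and $C^1$ in $t$ and if, for each $t$, the
function $\phi(\cdot;t)$ is non-decreasing on $\Delta$, the product
$(1+|x|^d)\phi(x;t)$ is integrable with respect to $\lambda(\cdot;t)$, and
$$
\frac{\dd}{\dd t}\int x^r\,\dd\lambda(x;t)=\int x^r\phi(x;t)\,\dd\lambda(x;t),
\quad 0\le r\le d.
$$

\begin{prop}[Markov]\label{markov}
Suppose that each $\lambda(\cdot;t)$ has at least $N$ points in its support and
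that Markov's condition holds to order $2N-1$. Then the zeros
$\xi_1(t)<\dots<\xi_N(t)$ of the monic orthogonal polynomial $Q(x;t)$ of degree
$N$ are non-decreasing functions of $t$.
\end{prop}

\begin{proof}
The coefficients of $Q$ are $C^1$ in $t$ by Cramer's rule, and so are its zeros,
since they are simple. Differentiating $\int x^rQ\,\dd\lambda=0$ for $r<N$ gives
$$
\int q\,(\partial_tQ+Q\phi)\,\dd\lambda=0,\quad q\in\mathbb{P}_{N-1}.
$$
Put $h_j=Q/(x-\xi_j)$, so that $\partial_tQ=-\sum_j\xi_j'h_j$, and take $q=h_i$.
By orthogonality, $\int h_iQ\,\dd\lambda=0$ and $\int h_ih_j\,\dd\lambda=0$ for
$j\ne i$. Therefore
\begin{align}\label{velocity}
\xi_i'\int h_i^2\,\dd\lambda=\int h_iQ\phi\,\dd\lambda
=\int h_i^2\,(x-\xi_i)\bigl(\phi(x;t)-\phi(\xi_i;t)\bigr)\,\dd\lambda\ge0.
\end{align}
The integral on the left is positive because $h_i$ has only $N-1$ zeros.
\end{proof}

\section{Main results}\label{main}

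Two lemmas lead to the theorem. In both, $\{\nu_1(\cdot;t),\dots,\nu_m(\cdot;t)\}$
is an Angelesco set for each $t$ in an open interval $I$, and $\nu_k$ satisfies
Markov's condition to order $n+n_k-1$, with function $\phi_k$.

A vector $\by=(y_{k,i})\in\mathbb{R}^n$ is divided into $m$ blocks, the $k$th
being $(y_{k,1},\dots,y_{k,n_k})$, and $\by\le\bz$ means that $y_{k,i}\le z_{k,i}$
for all $k$ and $i$. The zeros of $P_n(x;t)$, in increasing order, form a point
$\bx(t)$ of the box
$$
Y=\Delta_1^{n_1}\times\dots\times\Delta_m^{n_m}.
$$
For $\by$ in the closure $\overline{Y}$ of this box in $\mathbb{R}^n$, put
$$
R_k(x;\by)=\prod_{l\ne k}\prod_{j=1}^{n_l}|x-y_{l,j}|.
$$
No $y_{l,j}$ with $l\ne k$ lies in $\Delta_k$, even when the intervals touch.
Thus, on $\Delta_k$, the function $R_k$ is a positive polynomial of degree
$n-n_k$, and the measure
\begin{align}\label{frozen}
R_k(x;\by)\,\dd\nu_k(x;t)
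\end{align}
has the same support as $\nu_k(\cdot;t)$ and finite moments up to order
$2n_k-1$. By Proposition~\ref{normal} with $m=1$, it has a unique monic
orthogonal polynomial $Q_k$ of degree $n_k$, whose zeros are simple and lie in
$\Delta_k$. Define
$$
T_t:\overline{Y}\longrightarrow Y
$$
by taking these zeros, in increasing order, as the $k$th block of $T_t(\by)$.
Note that this block depends only on the other blocks of $\by$.

\begin{lemma}\label{fixed}
The map $T_t$ is continuous on $\overline{Y}$, and $\bx(t)$ is its unique fixed
point.
\end{lemma}

\begin{proof}
The moments of \eqref{frozen} are polynomials in $\by\in\overline{Y}$. By
Cramer's rule the coefficients of $Q_k$, and hence its ordered zeros, are
continuous in $\by$. If the blocks of $\by$ are increasing, then $T_t(\by)=\by$
says that, for every $k$, the polynomial $\prod_i(x-y_{k,i})$ is orthogonal to
$\mathbb{P}_{n_k-1}$ with respect to \eqref{frozen}. This is precisely
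\eqref{ortho} for $\prod_{k,i}(x-y_{k,i})$. By Proposition~\ref{normal}, it
holds if and only if $\by=\bx(t)$.
\end{proof}

\begin{lemma}\label{monotone}
On $I\times Y$, each component of $T_t(\by)$ is non-decreasing in $t$ and in
each coordinate of $\by$.
\end{lemma}

\begin{proof}
Fix $k$. By Proposition~\ref{markov}, it is enough to check that \eqref{frozen}
satisfies Markov's condition to order $2n_k-1$ when any one of these variables
is taken as the parameter. For $t$, the condition holds with function $\phi_k$,
because $R_k$ is a fixed polynomial of degree $n-n_k$ on $\Delta_k$. The $k$th
block of $\by$ does not occur in \eqref{frozen}. For $u=y_{l,j}\in\Delta_l$ with
$l\ne k$, the moments are affine in $u$, and
$$
\frac{\partial R_k}{\partial u}=\frac{1}{u-x}\,R_k,\quad x\in\Delta_k.
$$
The right-hand side is a polynomial in $x$ of degree $n-n_k-1$, which gives the
required integrability. Finally, $1/(u-x)$ is increasing in $x$ on $\Delta_k$,
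on whichever side of this interval $u$ lies.
\end{proof}

\begin{theorem}[Castillo and Gordillo-N\'u\~nez]\label{maintheorem}
For $k=1,\dots,m$, let $\mu_k$ be a positive Borel measure concentrated on
$\Delta_k$ with $\#\supp\mu_k\ge n_k$. For $t$ in an open interval $I$, let
$$
\dd\nu_k(x;t)=\omega_k(x;t)\,\dd\mu_k(x),
$$
with $\omega_k(\cdot;t)$ Borel and positive $\mu_k$-almost everywhere. Suppose
that the moments of $\nu_k(\cdot;t)$ up to order $n+n_k-1$ are finite and $C^1$
on $I$, and that there are Borel functions $\phi_k(\cdot;t)$ for which
\begin{align*}
&\int(1+|x|^{n+n_k-1})\,|\phi_k(x;t)|\,\dd\nu_k(x;t)<\infty,\\
&\frac{\dd}{\dd t}\int x^r\,\dd\nu_k(x;t)=\int x^r\phi_k(x;t)\,\dd\nu_k(x;t),
\quad 0\le r\le n+n_k-1.
\end{align*}
If every $\phi_k(\cdot;t)$ coincides $\nu_k(\cdot;t)$-almost everywhere with a
non-decreasing (respectively, non-increasing) function on $\Delta_k$, then all
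the zeros of $P_n(x;t)$ are non-decreasing (respectively, non-increasing)
functions of $t$ on $I$.
\end{theorem}

\begin{proof}
Replacing $t$ by $-t$ if necessary, we may assume that we are in the
non-decreasing case. After each $\phi_k(\cdot;t)$ is changed on a null set, the
hypotheses of the two lemmas hold. Given $s<t$ in $I$, put
$$
\by^{(0)}=\bx(s),\qquad \by^{(r+1)}=T_t(\by^{(r)}),\quad r\ge0.
$$
By the lemmas, $\by^{(0)}=T_s(\by^{(0)})\le T_t(\by^{(0)})=\by^{(1)}$. Since
$T_t$ preserves order on $Y$,
$$
\bx(s)=\by^{(0)}\le\by^{(1)}\le\by^{(2)}\le\cdots.
$$
The first $m-1$ blocks stay to the left of $\Delta_m$, so they converge. The
last block of $\by^{(r+1)}$ is a continuous function of the first $m-1$ blocks
of $\by^{(r)}$, so it converges too. The limit lies in $\overline{Y}$ and, by
continuity, is fixed by $T_t$. By Lemma~\ref{fixed} it is $\bx(t)$. Hence
$\bx(s)\le\bx(t)$.
\end{proof}

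When one may differentiate under the integral sign and the integrability
condition holds, the choice $\phi_k=\partial_t\log\omega_k$ gives the theorem in
the form of Markov's rule.

\section{Extensions and limitations}\label{ext}

The strictness information that accompanies the theorem in \cite{CG} can also be
read from \eqref{velocity}. We keep the hypotheses of Theorem~\ref{maintheorem},
with every $\phi_k(\cdot;t)$ non-decreasing. As in Proposition~\ref{markov},
$\bx(t)$ is $C^1$. Call the $k$th block \emph{free} if $\#\supp\mu_k>n_k$. If it
is not free, then $\mu_k$ consists of $n_k$ atoms. Testing orthogonality against
Lagrange polynomials shows that $P_n$ and $Q_k$ vanish at these atoms, so the
zeros in that block never move.

\begin{prop}\label{strict}
Fix $t\in I$. If $\phi_k(\cdot;t)$ is $\mu_k$-almost everywhere constant for
every free block, then $\bx'(t)=0$. Otherwise, every zero in every free block
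has a positive derivative at $t$.
\end{prop}

\begin{proof}
In the first case, $\int qP_n\phi_k\,\dd\nu_k=0$ for all $k$ and all
$q\in\mathbb{P}_{n_k-1}$. Hence $\partial_tP_n\in\mathbb{P}_{n-1}$ satisfies
\eqref{ortho}, and it vanishes by the proof of Proposition~\ref{normal}.

For the second case, return to Proposition~\ref{markov}, with more than $N$
points in the support. We claim that if some $\xi_i'(t)=0$, then $\phi(\cdot;t)$
is almost everywhere constant. Indeed, \eqref{velocity} gives
$\phi(x;t)=\phi(\xi_i;t)$ for almost every $x$ that is not a zero of $Q$. Also,
$(x-\xi_j)h_j^2$ has integral zero without vanishing almost everywhere, so there
is mass to the left of $\xi_1$ and to the right of $\xi_N$. By monotonicity, the
equality then holds at the zeros of $Q$ as well, which proves the claim.

Now the $k$th block of $\bx(t)$ consists of the zeros of the orthogonal
polynomial for $R_k(x;\bx(t))\,\dd\nu_k(x;t)$. Since $\bx'\ge0$, this family
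satisfies Markov's condition to order $2n_k-1$, with function
$$
\psi_k(x;t)=\phi_k(x;t)+\sum_{l\ne k}\sum_{j=1}^{n_l}
\frac{x_{l,j}'(t)}{x_{l,j}(t)-x},
$$
in which every term is non-decreasing on $\Delta_k$. Choose a free block $k$ for
which $\phi_k$ is not almost everywhere constant. Neither is $\psi_k$, and the
claim gives $x_{k,i}'(t)>0$ for all $i$. This makes $\psi_l$ strictly increasing
for every $l\ne k$, so the claim applies to the remaining free blocks.
\end{proof}

\begin{remark}
The spectral bound of \cite[Theorem 3.1]{CG} now follows from the theorem that
it was used to prove. Differentiating $\bx(t)=T_t(\bx(t))$ gives
$\bx'=\mathbf{B}\bx'+\mathbf{b}$, where $\mathbf{B}\ge0$ is the Jacobian matrix
of $T_t$ at $\bx(t)$ and $\mathbf{b}=(\partial_tT_t)(\bx(t))$. By
\eqref{velocity}, this is the system of \cite{CG}. The matrix $\mathbf{B}$
depends only on the measures at $t$, and its rows outside the free blocks
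vanish. Deform these measures by the factor $e^{s\arctan x}$. At $s=0$, the
velocity $\mathbf{v}$ of the zeros is non-negative by
Theorem~\ref{maintheorem}, and $\mathbf{v}-\mathbf{B}\mathbf{v}$ is positive in
the free blocks by \eqref{velocity}. Restricting to those blocks, we obtain
$\mathbf{v}_0>0$ and $\mathbf{B}_0\mathbf{v}_0<\mathbf{v}_0$ componentwise.
Hence $\mathbf{B}_0$, and with it $\mathbf{B}$, has spectral radius less than
one.
\end{remark}

The argument depends on the separation of the intervals, which makes $R_k$ a
positive polynomial and $1/(u-x)$ an increasing function on $\Delta_k$. Some
such restriction is unavoidable, since the conclusion can fail for two weights
on a common interval \cite[Example 4.1]{CG}. The results of \cite{CG} on AT and
Nikishin systems lie outside the scope of this method.

\begin{thebibliography}{99}

\bibitem{A99}
A.~I. Aptekarev.
\newblock Strong asymptotics of multiply orthogonal polynomials for Nikishin
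systems.
\newblock {\em Sb. Math.}, 190(5):631--669, 1999.

\bibitem{ADY24}
A.~I. Aptekarev, S.~A. Denisov, and M.~L. Yattselev.
\newblock Strong asymptotics of multiple orthogonal polynomials for Angelesco
systems. Part I: Non-marginal directions.
\newblock arXiv:2404.14391, 2024.

\bibitem{CG}
K.~Castillo and G.~Gordillo-N\'u\~nez.
\newblock The multiple Markov theorem on Angelesco sets.
\newblock arXiv:2502.04992, 2025.

\bibitem{D17}
E.~J.~C. dos Santos.
\newblock Monotonicity of zeros of Jacobi-Angelesco polynomials.
\newblock {\em Proc. Amer. Math. Soc.}, 145(11):4741--4750, 2017.

\bibitem{GL22}
L.~G. Gonz\'alez Ricardo and G.~L\'opez Lagomasino.
\newblock Strong asymptotics of multi-level Hermite-Pad\'e polynomials.
\newblock arXiv:2207.08308, 2022.

\bibitem{I05}
M.~E.~H. Ismail.
\newblock {\em Classical and quantum orthogonal polynomials in one variable}.
\newblock Cambridge University Press, Cambridge, 2005.

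\bibitem{M86}
A.~Markoff.
\newblock Sur les racines de certaines \'equations. Seconde note.
\newblock {\em Math. Ann.}, 27:177--182, 1886.

\bibitem{MM24}
A.~Mart\'{\i}nez-Finkelshtein and R.~Morales.
\newblock Interlacing and monotonicity of zeros of Angelesco-Jacobi polynomials.
\newblock {\em Pure Appl. Funct. Anal.}, 9(5):1259--1279, 2024.

\bibitem{MR90}
P.~Milgrom and J.~Roberts.
\newblock Rationalizability, learning, and equilibrium in games with strategic
complementarities.
\newblock {\em Econometrica}, 58(6):1255--1277, 1990.

\bibitem{S75}
G.~Szeg\H{o}.
\newblock {\em Orthogonal polynomials}.
\newblock American Mathematical Society, Providence, RI, fourth edition, 1975.

\bibitem{T55}
A.~Tarski.
\newblock A lattice-theoretical fixpoint theorem and its applications.
\newblock {\em Pacific J. Math.}, 5:285--309, 1955.

\bibitem{V06}
W.~Van Assche.
\newblock Pad\'e and Hermite-Pad\'e approximation and orthogonality.
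\newblock {\em Surv. Approx. Theory}, 2:61--91, 2006.

\end{thebibliography}
\end{document}
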